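# A short proof that q-Gaussian factors in infinitely many variables remember q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Yang proved that the $q$-Gaussian von Neumann algebras of an infinite-dimensional real Hilbert space are pairwise non-isomorphic for $-1<q<1$. We give an elementary proof that uses only the $q$-commutation relations and second quantization. Its main ingredient is the estimate $\|\sum_{i\le N}X_iY_i\|=O(N^{3/4})$, valid whenever $q$-Gaussians $X_i$ commute with $r$-Gaussians $Y_j$ and $q\ne r$. The proof also rules out stable isomorphism.

## 1. Introduction

Let $M_q(H)$ be the $q$-Gaussian von Neumann algebra of a real Hilbert space $H$ [BS, BKS].

**Theorem.** *Let $G$ and $H$ be infinite-dimensional real Hilbert spaces, not necessarily separable, and let $q,r\in(-1,1)$. If $M_q(G)\cong M_r(H)$, then $q=r$. In particular, $M_q(H)\cong M_r(H)$ if and only if $q=r$.*

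**Previous results.** For finite-dimensional $H$ and small $|q|$, Guionnet and Shlyakhtenko [GS] proved that $M_q(H)\cong M_0(H)$. In infinite dimension, Caspers [Ca] proved that $M_q(H)\not\cong M_0(H)$ for $q\ne0$, building on [BCKW] and [Oz]. The full classification in $q$ is due to Ding and Yang [DY], and theirs is the only proof I know of. Isono [Is] has since developed related boundary methods for $q$-Araki–Woods factors, with other applications.

The proof in [DY] first computes the kernel of $C^*(M,M')\to M\otimes_{\min}M'$. This uses relative biexactness [DP], weak exactness and Avsec's bimodule estimates [Av]. It then studies a filtration by ideals, approximates the minimal projections of the first layer, and proves a Gram matrix inequality. The outcome is $q\in r[-r^2,1]$ and $r\in q[-q^2,1]$, which forces $q=r$. The case $qr=0$ is taken from [Ca], and nonseparable spaces need a further reduction.

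**What is new.** The proof below uses none of these steps and covers all cases at once. Suppose that $M=M_q(G)=M_r(H)$ with $q\neq r$ and $q\ne0$. Let $P$ be the projection of $L^2(M)$ onto the span of the generators $s_q(g)$. There are three lemmas.

1. Commuting $q$- and $r$-Gaussians satisfy the estimate in the abstract. Hence $h\mapsto P(a\,s_r(h)\,b)$ is compact for all $a,b\in M$.
2. The projection $P$ lies in the C\*-algebra generated by left and right multiplications.
3. An operator in that C\*-algebra with the compactness property in 1 sends bounded weakly null sequences in $M$ to null sequences in $L^2(M)$.

This is absurd, because $P$ fixes an orthonormal sequence of generators.

To my knowledge, Lemma 1 and the proof of Lemma 3 are new. Section 7, which is not needed for the Theorem, extends it to stable isomorphism. That extension is suggested but not proved in [DY].

**Borrowed ideas.** The idea of following $P$ through an isomorphism comes from [DY]. Lemma 2 is [DY, Lemma 2.1(1)], a norm version of a limit in [BKS], and we reprove it in a few lines. The notion of compactness in Lemma 3 is Ozawa's, and the case $r=0$ of that lemma is essentially in [Oz]. Steps 1 and 4 of its proof use the idea of Popa's malleable deformations [Po], in the $q$-Gaussian form of [Av].

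## 2. Background

The Fock space $\mathcal F_q(H)$ is the completion of $\mathbb C\Omega\oplus\bigoplus_{n\ge1}H_{\mathbb C}^{\otimes n}$ for the inner product
$$
\langle g_1\otimes\dots\otimes g_m,\ h_1\otimes\dots\otimes h_n\rangle=\delta_{mn}\sum_{\sigma\in S_n}q^{\operatorname{inv}(\sigma)}\prod_k\langle g_k,h_{\sigma(k)}\rangle .
$$
For $h\in H$ put $\ell(h)\xi=h\otimes\xi$, $\rho(h)\xi=\xi\otimes h$ and $s_q(h)=\ell(h)+\ell(h)^*$. The operators $s_q(h)$ generate $M_q(H)$. Given an orthonormal basis of $H$, we call its elements *letters* and their tensor products *words*.

The only results we quote about these algebras are the following basic facts from [BS] and [BKS, §§1–2].

**(F1)** The operators $\ell(h)$ are bounded, and
$$
\ell(h)^*(h_1\otimes\dots\otimes h_n)=\sum_{k=1}^n q^{k-1}\langle h,h_k\rangle\,h_1\otimes\dots\widehat{h_k}\dots\otimes h_n .
$$
Hence $\ell(g)^*\ell(h)=\langle g,h\rangle+q\,\ell(h)\ell(g)^*$. Reversal of tensors is a unitary that exchanges $\ell(h)$ and $\rho(h)$.

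**(F2)** The vacuum state $\tau$ is a faithful normal trace on $M=M_q(H)$, and $x\mapsto x\Omega$ identifies $L^2(M)$ with $\mathcal F_q(H)$. Writing $L$ and $R$ for left and right multiplication,
$$
L(s_q(h))=\ell(h)+\ell(h)^*,\qquad R(s_q(h))=\rho(h)+\rho(h)^*.
$$

**(F3)** A contraction $A:H\to K$ induces a contraction $\mathcal F(A)=\bigoplus_n A^{\otimes n}$ of Fock spaces, with adjoint $\mathcal F(A^*)$. If $A$ is an isometry, then $\mathcal F(A)$ restricts to a trace-preserving \*-homomorphism $M_q(H)\to M_q(K)$ with $s_q(h)\mapsto s_q(Ah)$.

We write $\mathcal C(M)$ for the norm-closed span of the operators $L(a)R(b)$ on $L^2(M)$, where $a,b\in M$. It is a unital C\*-algebra.

Call operators $X_1,\dots,X_N$ on a Hilbert space a **$q$-system** if $X_i=c_i+c_i^*$, where
$$
c_i^*c_j=\delta_{ij}+q\,c_jc_i^*,\qquad \sum_i c_ic_i^*\le\frac1{1-|q|}.
$$
Multiplying a row by a column gives, for arbitrary bounded operators $A_i$,
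$$
\Big\|\sum_{i\le N}c_iA_i\Big\|,\ \Big\|\sum_{i\le N}A_ic_i^*\Big\|\ \le\ \sqrt{\frac N{1-|q|}}\ \max_i\|A_i\|. \tag{1}
$$

*If $h_1,\dots,h_N$ are orthonormal, then $(L(s_q(h_i)))_i$ and $(R(s_q(h_i)))_i$ are $q$-systems.* By (F1) and (F2), only the bound on $\sum_i\ell(h_i)\ell(h_i)^*$ needs checking. Extend the $h_i$ to an orthonormal basis $B$. The Fock space is an orthogonal sum of finite-dimensional spaces, each spanned by the rearrangements of one word. On such a space the positive operator $\sum_{e\in B}\ell(e)\ell(e)^*$ equals $\sum_kq^{k-1}\pi_k$, where $\pi_k$ moves the $k$-th letter to the front. The $\pi_k$ are permutation matrices in the basis of words, so every eigenvalue is at most $\sum_k|q|^{k-1}\le(1-|q|)^{-1}$.

Below, $O(\cdot)$ refers to the operator norm, with constants depending only on $q$ and $r$.

## 3. Commuting systems with different parameters

**Lemma 1.** *Let $X_1,\dots,X_N$ be a $q$-system and $Y_1,\dots,Y_N$ an $r$-system on the same Hilbert space, with $X_iY_j=Y_jX_i$ for all $i,j$. If $q\ne r$, then*
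$$
\sum_{i\le N}X_iY_i=O(N^{3/4}).
$$

*Proof.* Put $S=\sum_iX_iY_i$ and $D=\sum_{i,j}X_jX_iY_iY_j$. The relation $c_j^*c_i=\delta_{ij}+qc_ic_j^*$ gives
$$
X_jX_i-qX_iX_j=\delta_{ij}+(c_jX_i-qX_ic_j)+(c_j^*c_i^*-qc_i^*c_j^*).
$$
Multiply by $Y_i$ on the left and by $Y_j$ on the right, and sum over $i$ and $j$:
$$
\begin{aligned}
D-qS^2=\sum_iY_i^2
&+\sum_iY_i\Big[\sum_jc_j(X_iY_j)-qX_i\sum_jc_jY_j\Big]\\
&+\sum_j\Big[\sum_i(Y_ic_j^*)c_i^*-q\Big(\sum_iY_ic_i^*\Big)c_j^*\Big]Y_j .
\end{aligned}
$$
By (1), each square bracket is $O(N^{1/2})$. Hence $D-qS^2=O(N^{3/2})$.

Exchanging the two systems leaves $S$ unchanged. It also leaves $D$ unchanged, as one sees by swapping the indices $i$ and $j$. So $D-rS^2=O(N^{3/2})$ as well, and subtracting gives
$$
(q-r)S^2=O(N^{3/2}).
$$
Since $S$ is self-adjoint, $\|S\|^2=\|S^2\|$, and the lemma follows. ∎

## 4. The projection onto the generators

**Lemma 2.** *Let $M=M_q(G)$ with $G$ infinite-dimensional. Then $M$ is a factor. If $q\ne0$, the orthogonal projection $P$ of $L^2(M)=\mathcal F_q(G)$ onto $G_{\mathbb C}$ belongs to $\mathcal C(M)$.*

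*Proof.* Let $Q$ act as $q^n$ on tensors of length $n$, with $Q\Omega=\Omega$. Take an orthonormal sequence $(g_i)$ in $G$, and put $c_i=\ell(g_i)$, $X_i=L(s_q(g_i))$ and $Y_i=R(s_q(g_i))$.

Left and right creation operators commute, so $[c_i^*,\rho(g_i)^*]=0$. By (F1), $[c_i^*,\rho(g_i)]=Q$. Therefore $X_iY_i=Q+c_iY_i+Y_ic_i^*$, and (1) gives
$$
\frac1N\sum_{i\le N}X_iY_i=Q+O(N^{-1/2}).
$$
Thus $Q\in\mathcal C(M)$. If $q\neq0$, then $q$ is an isolated point of the spectrum of $Q$ with spectral projection $P$, so $P\in\mathcal C(M)$.

For any $q$, a central element $z\in M$ commutes with $\mathcal C(M)$. Then $Qz\Omega=zQ\Omega=z\Omega$, so $z$ is a scalar. ∎

## 5. A test for compactness

**Lemma 3.** *Let $M=M_r(H)$ with $H$ infinite-dimensional, and let $T\in\mathcal C(M)$. Suppose that for all $a,b\in M$ the map*
$$
H\to L^2(M),\qquad h\mapsto T(a\,s_r(h)\,b),
$$
*is compact. Then $\|Tx_j\|_2\to0$ for every operator-norm bounded sequence $(x_j)$ in $M$ that tends to $0$ weakly in $L^2(M)$.*

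*Proof.* Write $s=s_r$. Let $H'$ be a second copy of $H$, and let $\iota:H\to H\oplus H'$ be the inclusion. Regard $M$ as a subalgebra of $\widetilde M=M_r(H\oplus H')$. Fix orthonormal bases $B$ of $H$ and $B'$ of $H'$, whose elements we call *old* and *new* letters. We extend $T$ to $L^2(\widetilde M)$ and show that the extension vanishes on $L^2(\widetilde M)\ominus L^2(M)$.

**Step 1: extending $T$.** For an isometry $W:H\to H\oplus H'$, put $\alpha_W=\mathcal F(W)$. If $W\to\iota$ strongly, then $\alpha_W\xi\to\xi$ for every word $\xi$ in old letters, and hence for every $\xi\in L^2(M)$.

Call $W$ a *relabelling* if it is induced by a bijection $B\to B\sqcup B'$. In that case $\alpha_W$ is an isomorphism of $M$ onto $\widetilde M$. Since $B$ is infinite, any bijection between finite subsets of $B$ and $B\sqcup B'$ extends to a relabelling. Each strong neighbourhood of $\iota$ contains all relabellings that fix a suitable finite subset of $B$ pointwise.

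First consider any finite sum $T=\sum_kL(a_k)R(b_k)$. Define $\widetilde T$ on $L^2(\widetilde M)$ by the same formula. For $a,b,x\in M$ with $\|x\|\le1$,
$$
\|a\,\alpha_W(x)\,b-\alpha_W(axb)\|_2\le\|a-\alpha_W(a)\|_2\,\|b\|+\|a\|\,\|b-\alpha_W(b)\|_2 .
$$
Consequently
$$
\delta(W):=\sup_{x\in M,\ \|x\|\le1}\|\widetilde T\alpha_Wx-\alpha_WTx\|_2\longrightarrow0\qquad\text{as }W\to\iota. \tag{2}
$$
If $W$ is a relabelling and $z\in\widetilde M$, then taking $x=\alpha_W^{-1}z$ gives
$$
\|\widetilde Tz\|_2\le\|T\alpha_W^{-1}z\|_2+\delta(W)\,\|z\|. \tag{3}
$$
Letting $W\to\iota$, we get $\|\widetilde T\|\le\|T\|$. So $T\mapsto\widetilde T$ is well defined and extends by continuity to $\mathcal C(M)$. Both (2) and (3) persist, because replacing $T$ by $T'$ changes $\delta(W)$ by at most $2\|T-T'\|$.

From now on, $T$ is the operator in the statement.

**Step 2: $\widetilde T$ kills every word in which some new letter $f$ occurs exactly once.** For a letter $e$ and a word $w$, we have $e\otimes w=s(e)w-\ell(e)^*w$. By induction on length, every word is therefore a linear combination of monomials $s(e_1)\cdots s(e_m)$ in which each letter occurs at most as often as in the word, and with the same parity. So it suffices to show that $\widetilde Tz=0$ for
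$$
z=u\,s(f)\,v,
$$
where $u$ and $v$ are monomials in letters other than $f$.

Let $\varepsilon>0$. By (2), there is a finite set $F\subset B$, containing the old letters of $u$ and $v$, such that $\delta(W)\le\varepsilon$ for all relabellings fixing $F$ pointwise. Choose such relabellings $W_1,W_2,\dots$ so that the $W_j^{-1}$ all agree on the letters of $u$ and $v$, while the letters $h_j=W_j^{-1}f$ are distinct. Then
$$
\alpha_{W_j}^{-1}z=a\,s(h_j)\,b
$$
with $a,b\in M$ independent of $j$. Since $h_j\to0$ weakly, the hypothesis gives $\|T(a\,s(h_j)\,b)\|_2\to0$. By (3), $\|\widetilde Tz\|_2\le\varepsilon\|z\|$. Hence $\widetilde Tz=0$.

**Step 3: $\widetilde T$ kills every word that contains a new letter.** Let $A$ be a contraction on $H'$. Both $\mathcal F(1\oplus A)$ and its adjoint commute with $\ell(h)$ and $\rho(h)$ for $h\in H$. So $\mathcal F(1\oplus A)$ commutes with left and right multiplication by $M$, and hence with $\widetilde T$.

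Let $w$ be a word whose new letters, listed in order and with repetitions, are $f_1,\dots,f_k$, where $k\ge1$. Replace them by distinct new letters $f_1^\circ,\dots,f_k^\circ$ to obtain a word $w^\circ$. Define a contraction $A$ by $Af_m^\circ=f_m/k$, with $A=0$ on the rest of $B'$. Then $w=k^k\mathcal F(1\oplus A)w^\circ$. By Step 2,
$$
\widetilde Tw=k^k\,\mathcal F(1\oplus A)\,\widetilde Tw^\circ=0 .
$$
Thus $\widetilde T=\widetilde TE$, where $E=\mathcal F(\iota\iota^*)$ is the projection onto $L^2(M)$.

**Step 4: conclusion.** We may assume $\|x_j\|\le1$. Let $A=tp$, where $0<t<1$ and $p$ is a finite-rank projection on $H$. Consider the isometry
$$
Wh=Ah\oplus(1-A^2)^{1/2}h.
$$
The operator $E\alpha_W=\mathcal F(A)=\bigoplus_nt^np^{\otimes n}$ is compact, so $\widetilde T\alpha_Wx_j=\widetilde TE\alpha_Wx_j\to0$ in $L^2$. Since $\alpha_W$ is isometric,
$$
\limsup_j\|Tx_j\|_2\le\delta(W).
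$$
As $t\to1$ and $p\to1$ strongly, we have $W\to\iota$, and so $\delta(W)\to0$ by (2). ∎

## 6. Proof of the Theorem

Suppose that $M_q(G)\cong M_r(H)$ and $q\ne r$. By symmetry we may assume $q\ne0$. Identify the two algebras and call the result $M$. It is a factor, so the two traces agree. Hence $L^2(M)$ and $\mathcal C(M)$ are the same for both descriptions. Let $P\in\mathcal C(M)$ be the projection onto $G_{\mathbb C}$ from Lemma 2.

Fix $a,b\in M$, and write
$$
P(a\,s_r(h)\,b)=A_1h+\mathrm iA_2h
$$
with bounded real-linear operators $A_1,A_2:H\to G$. Then $\langle A_1h,g\rangle$ and $\langle A_2h,g\rangle$ are the real and imaginary parts of $\tau(s_q(g)\,a\,s_r(h)\,b)$.

We claim that $A_1$ and $A_2$ are compact. Suppose that $A_k$ is not, and let $A_k=U|A_k|$ be its polar decomposition. For some $\varepsilon>0$, the spectral subspace of $|A_k|$ for $[\varepsilon,\infty)$ contains an infinite orthonormal sequence $(h_i)$. The vectors $g_i=Uh_i$ are orthonormal, and $\langle A_kh_i,g_i\rangle\ge\varepsilon$.

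The operators $X_i=L(s_q(g_i))$ form a $q$-system, and the operators $Y_i=R(s_r(h_i))$ form an $r$-system. The two systems commute. By Lemma 1,
$$
\varepsilon N\le\Big|\sum_{i\le N}\tau\big(s_q(g_i)\,a\,s_r(h_i)\,b\big)\Big|
\le\Big\|\sum_{i\le N}X_iY_i\Big\|\,\|a\|_2\|b\|_2=O(N^{3/4})\,\|a\|_2\|b\|_2 .
$$
This fails for large $N$, which proves the claim.

So $T=P$ satisfies the hypothesis of Lemma 3. Take any orthonormal sequence $(e_j)$ in $G$ and put $x_j=s_q(e_j)$. This sequence is bounded in $M$ and orthonormal in $L^2(M)$, so Lemma 3 gives $\|Px_j\|_2\to0$. But $Px_j=x_j$ and $\|x_j\|_2=1$, a contradiction. Hence $q=r$. ∎

## 7. Stable isomorphism

**Corollary.** *Let $G$ and $H$ be infinite-dimensional, and let $q\ne r$. Then no amplification of $M_q(G)$ is isomorphic to an amplification of $M_r(H)$.*

*Proof.* Suppose otherwise. By symmetry we may assume that $q\ne0$ and that $M_q(G)=p\mathcal Np$, where $\mathcal N=\mathbb M_n(\mathbb C)\otimes M$, $M=M_r(H)$ and $p\in\mathcal N$ is a projection. Scale the trace of $\mathcal N$ so that $\tau(p)=1$. Extend $P$ by zero from $pL^2(\mathcal N)p$ to $L^2(\mathcal N)$. By Lemma 2,
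$$
P\in\mathcal C(\mathcal N)=B(L^2(\mathbb M_n(\mathbb C)))\otimes\mathcal C(M).
$$

The space $pL^2(\mathcal N)$ carries commuting faithful normal unital actions of $M_q(G)$ on the left and $M$ on the right. Any two faithful normal unital representations of a von Neumann algebra become unitarily equivalent after tensoring with a sufficiently large Hilbert space. After such a tensoring, each of the two actions is therefore a multiple of its Fock representation. Orthonormal families of generators then act as a $q$-system and an $r$-system, so Lemma 1 applies.

Exactly as in Section 6, using the vectors $pa$ and $pb^*$, it follows that $h\mapsto P(a(1\otimes s_r(h))b)$ is compact for all $a,b\in\mathcal N$. Take $a=e_{kl}\otimes a_0$ and $b=1\otimes b_0$, where the $e_{kl}$ are matrix units and $a_0,b_0\in M$. This shows that every entry of $P$, viewed as a matrix over $\mathcal C(M)$, satisfies the hypothesis of Lemma 3.

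Hence $\|Px_j\|_2\to0$ for every bounded sequence $(x_j)$ in $\mathcal N$ that is weakly null in $L^2(\mathcal N)$. An orthonormal sequence of generators of $M_q(G)$ again gives a contradiction. ∎
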